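\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ber}{\operatorname{ber}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ox}{\mathcal O_X}
\newcommand{\Oc}{\mathcal O_C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\inv}{^{-1}}

\begin{document}
\title[Super tau functions]
{Toeplitz operators, super tau functions, and Jacobians of super curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

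\begin{abstract}
We give a short proof of the theorem of Bergvelt and Rabin on
algebro-geometric solutions of the Jacobian super KP hierarchy. For a
generic SKP curve the Berezinian bundle has zero Chern class. The tau
function is, up to the exponential of a linear form, a meromorphic
section of a line bundle with zero Chern class on the Jacobian. It is
rational in super theta functions when the even period matrix is
symmetric.

The statement on the Berezinian bundle is proved by restriction to the
reduced space, and the descent to the Jacobian by one identity between
Toeplitz operators. We also write the tau function in terms of ordinary
theta functions with no symmetry assumption.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

This paper concerns the tau function attached to a super curve by the
Jacobian super KP hierarchy of Mulase and Rabin \cite{Mul,Ra1}. For an
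ordinary curve the KP tau function is a theta function times the
exponential of a quadratic polynomial in the times \cite{SW}. Bergvelt
and Rabin \cite{BR} found that super curves behave differently. They
work over a Grassmann algebra, with a class of curves (the generic SKP
curves) whose Jacobian $J$ is a smooth supertorus.

Their main result on the hierarchy has three parts
\cite[Theorem 2.14.1 and \S4.3]{BR}. First, the Berezinian of
cohomology, a line bundle on each component of the Picard group, has
zero first Chern class. Second, once a linear exponential is removed,
the tau function is a meromorphic section of a line bundle on $J$ with
zero Chern class. Third, this section is rational in super theta
functions if the even part $Z_e$ of the period matrix is symmetric,
which is the condition under which they construct those functions. We
prove the first part as Theorem \ref{thm:chern} and the other two as
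Theorem \ref{thm:main}. No result of \cite{BR} is assumed.

The original proof goes through the geometry of an infinite super
Grassmannian. It uses the Berezinian bundle on that space, its
curvature, the associated central extension of $gl_{\infty|\infty}$,
and a supermanifold of Krichever data. We need none of these. A Chern
class can be read off on the reduced space, where the Berezinian bundle
is a quotient of two determinant bundles with the same Chern class. For
the tau function, the only obstruction to having constant multipliers
is the Berezinian of a product of three Toeplitz operators. This product
is a triangular $2\times2$ matrix with equal diagonal entries, so its
Berezinian is $1$. The exponent to be removed turns out to be the linear
term of the Taylor series of $\tau$.

Several of the ideas have a history. That the Chern class should vanish
because a Berezinian is a quotient of determinants is suggested in the
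introduction of \cite{BR}, although the proof there is different. The
finite dimensional form of the triangularity argument underlies
Voronov's super Mumford isomorphism \cite{Vo}. It shows that the Deligne
pairing on a super curve is trivial \cite[\S9]{FKP}, which gives another
route to the Chern class. Schwarz \cite{Sch} observed that
multiplication operators act on the Berezinian bundle without central
extension; see \cite[Theorem 9.1]{MV} for a recent treatment. Our Lemma
\ref{lem:mult} expresses this fact directly in terms of operators, on
the model of \cite[Lemma 9.5]{SW}. For super Riemann surfaces,
Tsuchimoto \cite{Ts} had earlier obtained a section of a line bundle on
a super Jacobian from a tau function. The theta functions of subsection
\ref{ss:theta} and the induction on nilpotents used there come from
\cite[\S2.15]{BR}.

We add one statement that we have not seen elsewhere. A meromorphic
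change of coordinates removes all nilpotents from the periods of $J$, so
that the tau function can be written with ordinary theta functions even
when $Z_e$ is not symmetric (Proposition \ref{prop:nosym}). This does
not decide whether $J$ is always projective. We also leave aside the
results of \cite{BR} on dual curves and Baker functions, which the
theorem does not require.

\section{Super curves and their Jacobians.}

\subsection{Generic SKP curves.}
Let $\Lambda$ be the complex Grassmann algebra on
$\beta_1,\dots,\beta_n$, with maximal ideal $\fm$. We work in the
holomorphic category. A \emph{super curve} $X$ over $\Lambda$ is a
compact connected Riemann surface $C$, of genus $g$, with a sheaf $\Ox$
of $\Lambda$-algebras locally isomorphic to $\Oc\otimes\Lambda[\theta]$,
where $\theta$ is odd. Then $\Ox/\fm\Ox=\Oc\mid\cN$ for a line bundle
$\cN$ on $C$; the bar separates the even part from the odd part. We
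assume throughout that $X$ is a \emph{generic SKP curve}, meaning that
$\cN$ is nontrivial of degree zero.

An identity between functions of even and odd variables can be tested
on points with coordinates in Grassmann extensions of $\Lambda$. All our
hypotheses survive such an extension, so we speak only of
$\Lambda$-points. Nilpotent shifts of an argument are defined by
Taylor's formula.

The powers of the nilpotent ideal filter any coherent $\Ox$-module by
coherent $\Oc$-modules. Such a module therefore has no $H^2$, and no
$H^1$ on a proper open subset of $C$. In the same way, if $\cL$ is
invertible and $P$ is a point, then $H^1(X,\cL(rP))=0$ for large $r$.

\begin{lem}\label{lem:free}
The $\Lambda$-module $H^1(X,\Ox)$ is free of rank $g\mid g-1$. Any
homogeneous lift of a basis of $H^1(C,\Oc)\mid H^1(C,\cN)$ is a basis.
\end{lem}

\begin{proof}
Since $H^1$ is right exact, $H^1(X,\Ox)$ reduces modulo $\fm$ to
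$H^1(C,\Oc)\mid H^1(C,\cN)$, which has dimension $g\mid g-1$. By
Nakayama's lemma the $2g-1$ lifts generate. Put
$d=\dim_{\mathbb C}\Lambda$. The $\fm$-adic filtration of $\Ox$ consists
of $d$ copies of $\Oc\mid\cN$, so Riemann--Roch gives
\[
\dim_{\mathbb C}H^1(X,\Ox)=d(2g-2)+\dim_{\mathbb C}H^0(X,\Ox)\ge d(2g-1),
\]
because $H^0(X,\Ox)$ contains $\Lambda$. Hence the generators satisfy no
relation.
\end{proof}

\subsection{The period matrix.}
Let $V$ be the affine super space whose $\Lambda$-points form
$H^1(X,\Ox)_\ev$, and let $\Gamma\subset V$ be the image of
$H^1(X,2\pi i\mathbb Z)$. By the exponential sequence, $\Gamma$ is the
kernel of $\exp:V\to H^1(X,\mathcal O_{X,\ev}^\times)$, and the
\emph{Jacobian} $J=V/\Gamma$ is $\Pic^0(X)$.

Modulo $\fm$ the group $\Gamma$ is the period lattice of $C$. So it has
a basis $\lambda_1,\dots,\lambda_{2g}$ whose first $g$ members reduce to
a basis of $H^1(C,\Oc)$, while the others reduce to the rows of a
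Riemann matrix $\Omega$, symmetric with positive definite imaginary
part. Complete $\lambda_1,\dots,\lambda_g$ to a basis of $H^1(X,\Ox)$ by
Lemma \ref{lem:free}. In the resulting coordinates
$(x_1,\dots,x_g\mid\eta_1,\dots,\eta_{g-1})$ on $V$ the lattice acts by
\begin{equation}\label{eq:lattice}
\begin{aligned}
\lambda_j&:\quad x_k\mapsto x_k+\delta_{jk},&\quad
 &\eta_\alpha\mapsto\eta_\alpha,\\
\lambda_{g+j}&:\quad x_k\mapsto x_k+(Z_e)_{jk},&\quad
 &\eta_\alpha\mapsto\eta_\alpha+(Z_o)_{j\alpha},
\end{aligned}
\end{equation}
where $Z_e\equiv\Omega$ and $Z_o\equiv0$ modulo $\fm$. The matrices
$Z_e,Z_o$ are the ones that \cite{BR} obtains by contour integration
(see \cite[\S3.1]{RR}), but our proofs use only \eqref{eq:lattice}.

\subsection{The Berezinian bundle.}
Let $Y$ be a complex supermanifold over $\Lambda$ and $\cL$ an
invertible sheaf on $X\times_\Lambda Y$. Its cohomology along $X$ is
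represented, locally on $Y$ and compatibly with base change, by a
complex $\mathcal F\to\mathcal G$ of locally free sheaves. By definition
\[
\Ber(\cL)=\ber(\mathcal F)\otimes\ber(\mathcal G)\inv .
\]
The Berezinian bundle of \cite{BR} is the case where $Y$ is a component
of $\Pic(X)$ and $\cL$ is a Poincar\'e sheaf. We write $\Det$ for the
ordinary determinant of cohomology along $C$, which is multiplicative in
short exact sequences \cite{KM}.

\begin{thm}\label{thm:chern}
For every such family $\cL$ we have $c_1(\Ber(\cL))=0$ in
$H^2(Y,\mathbb Z)$.
\end{thm}

\begin{proof}
The exponential sequence of $Y$ maps to that of $Y^\red$ and is
unchanged on $\mathbb Z$, so we may compute $c_1$ on $Y^\red$. There
$\fm$ acts as zero, and $\cL$ becomes $\cL_0\mid\cL_0\otimes\cN$ for a
line bundle $\cL_0$ on $C\times Y^\red$. The complex
$\mathcal F\to\mathcal G$ splits into its even and odd parts, whence
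\[
\Ber(\cL)|_{Y^\red}=\Det(\cL_0)\otimes\Det(\cL_0\otimes\cN)\inv .
\]
As $C$ is connected, $\kappa=c_1(\cL_0|_{\{p\}\times Y^\red})$ does not
depend on $p\in C$. Let $\mathcal E$ be any twist of $\cL_0$ by a line
bundle from $C$. The sequence
\[
0\to\mathcal E\to\mathcal E(p)\to\mathcal E(p)|_{\{p\}\times Y^\red}\to0
\]
gives $c_1(\Det\mathcal E(p))=c_1(\Det\mathcal E)+\kappa$. Writing $\cN$
as the sheaf of a divisor and twisting one point at a time, we find
$c_1(\Ber(\cL))=-(\deg\cN)\kappa=0$.
\end{proof}

\subsection{Constant multipliers and theta functions.}\label{ss:theta}
Let $\cM$ be the algebra of meromorphic functions on $V$. Its elements
are the finite sums $\sum\beta^I\eta^KF_{IK}(x)$ with $F_{IK}$
meromorphic on $\mathbb C^g$. We say that $F\in\cM$ has \emph{constant
multipliers} if
\[
F(v+\lambda)=\chi(\lambda)F(v),\qquad\lambda\in\Gamma,
\]
for a homomorphism $\chi:\Gamma\to\Lambda_\ev^\times$. We can then write
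$\chi(\lambda_j)=e^{2\pi i\mu_j}$ and
$\chi(\lambda_{g+j})=e^{2\pi i\nu_j}$ with $\mu,\nu\in\Lambda_\ev^g$.
Such an $F$ is a meromorphic section of the flat line bundle on $J$
defined by $\chi$. Scaling $\mu$ and $\nu$ to zero deforms this bundle
to the trivial one, so its Chern class vanishes.

Suppose first that $Z_e$ is symmetric. The \emph{super theta functions}
we need are the translates of
\[
\Theta(x)=\sum_{m\in\mathbb Z^g}e^{\pi i\,m\cdot Z_em+2\pi i\,m\cdot x}
\]
and the functions
\[
\Theta_\alpha=\eta_\alpha\Theta+
\frac1{2\pi i}\sum_j(Z_o)_{j\alpha}\frac{\partial\Theta}{\partial x_j}.
\]
The function $\Theta$ is fixed by $\lambda_j$, and $\lambda_{g+j}$
multiplies it by $e^{-2\pi ix_j-\pi i(Z_e)_{jj}}$. It follows that
\[
\xi_\alpha=\frac{\Theta_\alpha}{\Theta},\qquad
Q_{ab}=\frac{\Theta(x+a)\Theta(x+b)\Theta(x-a-b)}{\Theta(x)^3}
\quad(a,b\in\mathbb C^g)
\]
are $\Gamma$-invariant. Modulo $\fm$, $\xi_\alpha$ becomes $\eta_\alpha$
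and $\Theta$ becomes the Riemann theta function $\vartheta$ of $\Omega$.
We use one classical fact: \emph{the reductions of the $Q_{ab}$ generate
the field of meromorphic functions on $J^\red$}. This is the content of
Lefschetz's embedding of $J^\red$ by the products
$\vartheta(x+a)\vartheta(x+b)\vartheta(x-a-b)$, combined with Chow's
theorem \cite[\S3]{Mum}.

Let $\mathcal R\subset\cM$ be the $\Lambda$-algebra generated by the
$\xi_\alpha$ and by the rational functions of the $Q_{ab}$ with complex
coefficients and with denominator nonzero modulo $\fm$.

\begin{prop}\label{prop:sym}
Let $Z_e$ be symmetric and let $F$ have constant multipliers. Then, with
$c=Z_e\mu-\nu$,
\[
F=e^{2\pi i\mu\cdot x}\,\frac{\Theta(x+c)}{\Theta(x)}\,R,
\qquad R\in\mathcal R .
\]
\end{prop}

\begin{proof}
The factor in front of $R$ is a unit of $\cM$ with the same multipliers
as $F$. So it suffices to show that every $\Gamma$-invariant $R\in\cM$
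lies in $\mathcal R$. Suppose $R\in\fm^p\cM$ and write
\[
R\equiv\sum_{|I|=p}\ \sum_K\beta^I\eta^KF_{IK}(x)\pmod{\fm^{p+1}\cM}.
\]
On $\fm^p\cM/\fm^{p+1}\cM$ the lattice acts through its reduction, so
each $F_{IK}$ is a meromorphic function on $J^\red$. It is therefore the
reduction of a rational function $R_{IK}$ of the $Q_{ab}$. Now
$R-\sum\beta^I\xi^KR_{IK}$ is invariant and lies in $\fm^{p+1}\cM$.
Since $\fm$ is nilpotent, repeating this step proves the claim.
\end{proof}

Now let $Z_e$ be arbitrary. Put
$\zeta_j=-\frac1{2\pi i}\partial_j\log\vartheta$ and introduce new
variables $(u\mid\psi)$ by
\begin{equation}\label{eq:straighten}
x_k=u_k+\sum_j\zeta_j(u)(Z_e-\Omega)_{jk},\qquad
\eta_\alpha=\psi_\alpha+\sum_j\zeta_j(u)(Z_o)_{j\alpha}.
\end{equation}
This substitution is the identity modulo $\fm$, hence an automorphism of
$\cM$. A function like $\psi_\alpha$ occurs in genus one in
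\cite[\S2]{Ra2}.

\begin{prop}\label{prop:nosym}
Let $F$ have constant multipliers. Then, with $c=\Omega\mu-\nu$,
\begin{equation}\label{eq:nosym}
F=e^{2\pi i\mu\cdot u}\,\frac{\vartheta(u+c)}{\vartheta(u)}
\sum_{I,K}\beta^I\psi^KF_{IK}(u),
\end{equation}
where the $F_{IK}$ are ordinary meromorphic functions on $J^\red$.
\end{prop}

\begin{proof}
Integer shifts of $u$ fix the $\zeta_k$, and adding the $j$th row of
$\Omega$ to $u$ adds $\delta_{jk}$ to $\zeta_k$. By
\eqref{eq:straighten}, these shifts of $u$, with $\psi$ held fixed,
induce exactly the translations \eqref{eq:lattice}. The factor in front
of the sum has the multipliers of $F$. Dividing by it leaves a function
periodic in $u$, and each of its coefficients is then periodic.
\end{proof}

\section{Toeplitz operators and the $\tau$-function.}

\subsection{The $\tau$-function on the big cell.}
Let $H=L^2(S^1)\otimes\Lambda[\theta]$, where $S^1=\{|z|=1\}$. Write
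$H=H_-\oplus H_+$, with projections $\pi_\pm$, where $H_-$ is the closed
$\Lambda$-span of the $z^j,z^j\theta$ with $j\le0$ and $H_+$ is that of
the ones with $j>0$. A closed graded $\Lambda$-submodule $W\subset H$ is
\emph{in the big cell} if $\pi_-:W\to H_-$ is bijective. Fix such a $W$
and let $w:H_-\to W$ be the inverse map, which is bounded.

Let $D$ be a disk about $0$ of radius greater than $1$. Let $\cA$ be the
additive group of even functions $a(z)+\theta b(z)$ holomorphic on
$D\setminus\{0\}$. Then $\cA=\cA_+\oplus\cA_-$, where $\cA_+$ consists
of the functions holomorphic on $D$ and $\cA_-$ of the series in
negative powers of $z$. For $h\in\cA$ define two operators on $H_-$,
\[
T_h=\pi_-e^{-h}|_{H_-},\qquad S_h=\pi_-e^{-h}w .
\]
If $k\in\cA_+$ then $e^{-k}$ preserves $H_+$, so
$\pi_-e^{-k}=T_k\pi_-$ and
\begin{equation}\label{eq:plus}
T_{h+k}=T_kT_h,\qquad S_{h+k}=T_kS_h\qquad(h\in\cA,\ k\in\cA_+).
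\end{equation}
In particular $T_k$ is invertible. For $h\in\cA_-$ both $e^{\pm h}$
preserve $H_-$, so $T_h$ is invertible too. By \eqref{eq:plus} every
$T_h$ is invertible.

On $L^2(S^1)$ the operator $\pi_-z^{-j}\pi_+$ has rank $j$ and norm $1$
for $j>0$, and it vanishes for $j\le0$. The Laurent coefficients of
$e^{-h}$ decay geometrically, so $\pi_-e^{-h}\pi_+$ is of trace class.
Hence so are
\begin{equation}\label{eq:trace}
S_h-T_h=\pi_-e^{-h}\pi_+w,\qquad
T_{h+k}-T_hT_k=\pi_-e^{-h}\pi_+e^{-k}|_{H_-},
\end{equation}
for all $h,k\in\cA$. Whenever $S_h$ is invertible we may thus define
\[
\tau(h)=\ber(S_hT_h\inv).
\]
The standard properties (B1)--(B3) of this Berezinian are recalled in
Appendix \ref{app:ber}.

The \emph{$\tau$-function} of $W$ is $\tau_W(t)=\tau(f_t)$, where
\[
f_t=\sum_{j>0}\bigl(t_j+t_{j-\frac12}\theta\bigr)z^{-j}
\]
is a finite sum with $t_j$ even and $t_{j-\frac12}$ odd. This is the
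definition of \cite[\S3.4]{BR}, evaluated on the frame $w$. By (B1) it
is meromorphic in any finite set of times. Modulo nilpotents $w$ is
block diagonal, so $\tau_W$ reduces to a quotient of two ordinary tau
functions. Finally $\tau(0)=1$, and by \eqref{eq:trace} and (B2) the
derivative of $\tau$ at $0$ is the linear form
\[
\ell(h)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\tau(\epsilon h)
=-\Str(\pi_-h\,\pi_+w).
\]

\subsection{Multiplicativity.}

\begin{lem}\label{lem:mult}
Let $h,k\in\cA$, with $S_h$ invertible.
\begin{enumerate}
\item If $k\in\cA_+$, then $S_{h+k}$ is invertible and
$\tau(h+k)=\tau(h)$.
\item If $e^kW=W$, then $S_k$ and $S_{h+k}$ are invertible and
$\tau(h+k)=\tau(h)\tau(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), \eqref{eq:plus} shows that $S_{h+k}T_{h+k}\inv$ is
conjugate to $S_hT_h\inv$, and (B3) applies.

In case (2), $e^{-k}w$ takes values in $W$, so $e^{-k}w=wS_k$. Hence
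$S_{h+k}=S_hS_k$, and likewise $S_k\inv=S_{-k}$. Therefore
\begin{equation}\label{eq:key}
S_{h+k}T_{h+k}\inv=
\bigl(S_hT_h\inv\bigr)\cdot
T_h\bigl(S_kT_k\inv\bigr)T_h\inv\cdot
\bigl(T_hT_kT_{h+k}\inv\bigr).
\end{equation}
By \eqref{eq:trace} each of the three factors differs from $1$ by a
trace class operator. The first two have Berezinians $\tau(h)$ and
$\tau(k)$. In the basis $1,\theta$, multiplication by $a+\theta b$ has
matrix $\left(\begin{smallmatrix}a&0\\b&a\end{smallmatrix}\right)$,
while $\pi_-$ acts in the same way on both components. So every $T_h$
has the shape
$\left(\begin{smallmatrix}A&0\\B&A\end{smallmatrix}\right)$. Products
and inverses keep this shape. The third factor therefore has Berezinian
$\det A/\det A=1$.
\end{proof}

\begin{rem}
Identity \eqref{eq:key} also holds in ordinary KP theory. There the
third factor contributes a single determinant, which depends on $h$ and
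accounts for the nonconstant multipliers of the theta function.\qed
\end{rem}

\section{The Krichever map and descent to the Jacobian.}

\subsection{The Krichever map.}
Choose a point $P\in C$ and coordinates $(z,\theta)$ identifying a
neighborhood of $P$ with the super disk over $D$, with $P$ at $z=0$.
Choose also an invertible sheaf $\cL$ on $X$ and a trivialization of it
over $D$. Let $H^0(X,\cL(*P))$ be the module of sections holomorphic on
$U=C\setminus\{P\}$ with at most a pole at $P$. The Krichever map
assigns to these data the closure $W$ of $zH^0(X,\cL(*P))$ in $H$.

\begin{lem}\label{lem:runge}
If $\phi\in\Ox(U)$ is an even unit, possibly with an essential
singularity at $P$, then $\phi W=W$.
\end{lem}

\begin{proof}
Multiplication by $\phi^{\pm1}$ is bounded on $H$ and preserves
$z\cL(U)$. So it suffices to show that $H^0(X,\cL(*P))$ is dense in the
Fr\'echet space $\cL(U)$. Take $r$ with $H^1(X,\cL(rP))=0$, and send a
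section over $U$ to the part of its Laurent series of degree less than
$-r$. By the Mayer--Vietoris sequence for $U$ and $D$, this continuous
map is onto the Fr\'echet space of all such series converging for
$z\ne0$. It is therefore open. The finite series are dense in the
target, so their preimage $H^0(X,\cL(*P))$ is dense.
\end{proof}

The same Mayer--Vietoris sequence, applied to $\Ox$, gives
\begin{equation}\label{eq:cech}
V=\cA\big/\bigl(\cA_++\Ox(U)_\ev\bigr).
\end{equation}
We write $[h]\in V$ for the class of $h$. Its image in $J$ is the line
bundle with transition function $e^h$. Since $H^1(X,\Ox(rP))=0$ for
large $r$, each basis vector of $H^1(X,\Ox)$ is represented by a finite
principal part of the same parity. These representatives define a linear
map $s:V\to\cA_-$ with $[s(v)]=v$, whose values are of the form $f_t$.

\subsection{The algebro-geometric tau function.}

\begin{thm}\label{thm:main}
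Let $X$ be a generic SKP curve, and let $W$ be a point of the big cell
that comes from Krichever data on $X$. Let $(x\mid\eta)$ be the
coordinates of $[f_t]\in V$, which are linear in the times.
\begin{enumerate}
\item There is a unique meromorphic function $\tau_1$ on $V$ such that
\[
\tau_W(t)=e^{\ell(f_t)}\,\tau_1(x\mid\eta).
\]
\item The function $\tau_1$ has constant multipliers
$\chi(\lambda)=\tau_1(\lambda)$. It is thus a meromorphic section of a
line bundle on $J$ with zero Chern class.
\item If $Z_e$ is symmetric, there are $\mu,c\in\Lambda_\ev^g$ and
$R\in\mathcal R$ with
\[
\tau_W(t)=e^{\ell(f_t)+2\pi i\mu\cdot x}\,
\frac{\Theta(x+c)}{\Theta(x)}\,R(x\mid\eta).
\]
So $\tau_W$ is the exponential of a linear form times a rational
expression in super theta functions.
\item For arbitrary $Z_e$ the function $\tau_1$ has the form
\eqref{eq:nosym}.
\end{enumerate}
\end{thm}

\begin{proof}
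Put $\hat\tau(h)=e^{-\ell(h)}\tau(h)$. If $k\in\cA_+$ then $\ell(k)=0$,
so $\hat\tau(h+k)=\hat\tau(h)$ by Lemma \ref{lem:mult}. Next let
$k\in\Ox(U)_\ev$. By Lemmas \ref{lem:runge} and \ref{lem:mult}, the map
$\epsilon\mapsto\tau(\epsilon k)$ is a holomorphic homomorphism
$\mathbb C\to\Lambda_\ev^\times$. Its derivative at $0$ is $\ell(k)$, so
$\tau(k)=e^{\ell(k)}$, and again $\hat\tau(h+k)=\hat\tau(h)$. By
\eqref{eq:cech}, both the invertibility of $S_h$ and the value
$\hat\tau(h)$ depend only on $[h]$. The meromorphic function
$\tau_1=\hat\tau\circ s$ therefore satisfies (1), and it is the only one
because $[s(v)]=v$.

Now let $[h]=\lambda\in\Gamma$. The line bundle with transition function
$e^h$ is trivial, so $e^h$ is the product of an even unit $\phi$ on $U$
and an even unit on $D$. The latter is $e^{h_+}$ for some
$h_+\in\cA_+$, since $D$ is simply connected. Then $k=h-h_+$ also
represents $\lambda$, and $e^k=\phi$ preserves $W$ by Lemma
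\ref{lem:runge}. Lemma \ref{lem:mult} shows that
$\tau_1(\lambda)=\hat\tau(k)$ is a unit and that
\[
\tau_1(v+\lambda)=\hat\tau(s(v)+k)=\tau_1(v)\,\tau_1(\lambda)
\]
wherever $S_{s(v)}$ is invertible. This is a dense open set of $v$
containing $\Gamma$. So the identity holds between meromorphic
functions, and $\chi=\tau_1|_\Gamma$ is a homomorphism. This proves (2).
Parts (3) and (4) follow from Propositions \ref{prop:sym} and
\ref{prop:nosym}.
\end{proof}

\appendix
\section{Berezinians of operators.}\label{app:ber}

We recall the definition of the Berezinian used in \cite{Sch,BR} and the
three properties needed above. For Fredholm determinants see
\cite[Chapters 3 and 5]{Si}.

In the basis $1,\theta$, an even bounded $\Lambda$-linear operator $M$
on $H_-$ is a $2\times2$ matrix $(M_{pq})_{p,q=0,1}$. Its entries are
polynomials in the $\beta_j$ with operator coefficients, even on the
diagonal and odd off it. It is of \emph{trace class} if all these
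coefficients are. If $M-1$ is of trace class and $M_{11}$ is invertible,
as it is when $M$ is invertible, then
\[
\ber M=\det(M_{00}-M_{01}M_{11}\inv M_{10})\big/\det M_{11}.
\]
Here $\det$ is the Fredholm determinant, extended to even nilpotents by
Taylor's formula.

\smallskip
(B1) \emph{Let $M-1$ be an entire function, in trace norm, of finitely
many even and odd parameters, vanishing at the origin. Then $\ber M$ is
meromorphic, and holomorphic where $M$ is invertible.} Indeed, if $A$ is
the reduction of $M_{11}$ modulo nilpotents, then $\det A$ and
$(\det A)A\inv$ are entire by Fredholm's formulas, and all expansions in
nilpotents terminate.

\smallskip
(B2) \emph{We have $\ber(MM')=\ber M\,\ber M'$ for invertible $M,M'$,
and $\ber(1+E)=\exp\Str\log(1+E)$ for small trace class $E$.} Both
identities hold for finite matrices. They pass to the limit because the
finite truncations of a trace class operator converge to it in trace
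norm.

\smallskip
(B3) \emph{If $M$ is invertible and $G$ is even, bounded and invertible,
then $\ber(GMG\inv)=\ber M$.} For $1+\epsilon(M-1)$ in place of $M$ and
small $\epsilon$, this follows from (B2) and the invariance of the super
trace. By (B1) it continues to $\epsilon=1$.

\end{document}
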